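\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xcal}{\mathcal X}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Ical}{\mathcal I}
\newcommand{\IW}{{}^IW}
\newcommand{\KW}{{}^KW}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\title[Ramification and normality]{Ramification and normality in the
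Ekedahl--Oort stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Koskivirta, La Porta and Reppen
for a union of Ekedahl--Oort strata to be normal and Cohen--Macaulay. We
show that such a union has a separating canonical cover exactly when the
projection from the canonical flag space is unramified over it. This is a
computation in the tangent space of a Schubert variety, and it replaces
the study of non-reduced automorphism groups of $G$-zips. We also describe
the separating condition by inequalities in the Weyl group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\thesubsection}{I.\arabic{subsection}}
\section*{Introduction}

\subsection{Motivation}
Let $S$ be the geometric special fiber of a Shimura variety of abelian type
at a prime of good reduction. It decomposes into smooth pieces $S_w$, the
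Ekedahl--Oort (EO) strata. These go back to Oort \cite{Oort} in the Siegel
case and were constructed more generally in \cite{VW,Zhang,SZ}. They are
the fibers of a smooth surjection $\zeta\colon S\to\Xcal$ onto a stack of
$G$-zips in the sense of Pink, Wedhorn and Ziegler \cite{PWZ,PWZ2}; see
\cite{Zhang,KMS,SZ,IKY}.

The closures $\overline S_w$ are often singular. Ekedahl and van der Geer
\cite{EvdG} approached them through a flag space over $S$, in which the
closed strata are modeled on Schubert varieties. Goldring and Koskivirta
\cite{GK} defined partial flag spaces for all $G$. Each $w$ has a
\emph{canonical parabolic} $P_w$, and the corresponding flag space
$S^{(P_w)}$ provides a proper morphism
\[
 \pi\colon \overline S_w^{(P_w)}\longrightarrow \overline S_w
\]
with normal and Cohen--Macaulay source. Koskivirta \cite{Kos} proved that
$\pi$ is an isomorphism over $S_w$; Boxer \cite{Boxer} had treated the
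Siegel case. The inverse is the \emph{canonical section} $s_w$. It amounts
to a $P_w$-torsor $\Ical_w$, which generalizes Oort's canonical filtration.

The main theorem of Koskivirta, La Porta and Reppen \cite{KLR} determines
how far $s_w$ extends. Our purpose is to give a simpler proof of it.

\subsection{A heuristic: Frobenius is invisible to first order}
Let $V\subseteq\overline S_w$ be a nonempty open union of strata, say
$V=\bigcup_{v\in\Gamma}S_v$. Two conditions on $V$ are introduced in
\cite{KLR}.
\begin{itemize}
\item It is \emph{$w$-bounded} if $P_v\subseteq P_w$ for every
$v\in\Gamma$.
\item It \emph{admits a separating canonical cover} if $\pi^{-1}(V)$ is
the union of the flag strata $S_v^{(P_w)}$ with $v\in\Gamma$.
\end{itemize}
Two things can prevent a proper surjection of varieties from being an
isomorphism: it may identify points, or it may kill tangent vectors. We
match these two failures with the two conditions. Since Frobenius has zero
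differential, the question about tangent vectors concerns only a Schubert
variety. Once it is settled, everything else can be checked on geometric
points.

\subsection{Main results for Shimura varieties}
An object over $S$ is called \emph{zip-theoretic} when it is a pullback
along $\zeta$.

\begin{theoremintro}[Koskivirta--La Porta--Reppen;
Theorem \ref{thm-main}]\label{thmA}
For $V$ as above, the following conditions are equivalent.
\begin{enumerate}
\item There is a zip-theoretic extension of $s_w$ (equivalently, of
$\Ical_w$) to $V$.
\item $V$ admits a separating canonical cover and is $w$-bounded.
\item $V$ admits a separating canonical cover and is normal.
\end{enumerate}
When they hold, the extensions are unique and $V$ is Cohen--Macaulay.
\end{theoremintro}

We deduce this from a statement that treats the two conditions one at a
time.

\begin{theoremintro}[Corollary \ref{cor-sep} and
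Proposition \ref{prop-bounded}]\label{thmB}
The scheme $V$ admits a separating canonical cover if and only if $\pi$ is
unramified over $V$. If so, $V$ is $w$-bounded if and only if $\pi$ is
injective over $V$.
\end{theoremintro}

Both theorems are proved on the stack of $G$-zips, in the generality of
\cite[Theorem 4.16]{KLR}. The prime $p$ is arbitrary, and the zip datum need
not come from a cocharacter.

\subsection{Method}
The proof in \cite{KLR} rests on the scheme-theoretic stabilizers of the
zip group, which are in general not reduced. It uses their structure
\cite[\S8]{PWZ} and the resulting description of flag strata in \cite{Kos}.
For $(1)\Rightarrow(2)$ it also needs a rigidity statement: a parabolic
lying between such a stabilizer and the Hodge parabolic is standard
\cite[Lemmas 2.15 and 4.14]{KLR}. That statement is obtained by assembling
a regular unipotent element from points of the stabilizer over
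non-reduced rings, with the help of a lemma on roots from \cite{KL}.

We need none of these results. In place of rigidity, we exhibit one root
vector killed by $d\pi$ along each unwanted flag stratum. In the other
direction, a contraction onto a Levi subgroup shows that $d\pi$ is
injective away from the closures of those strata. The two arguments make up
Proposition \ref{prop-unram}. The second also supplies a verification that
we did not find in \cite{KLR} (Remark \ref{rmk-cusp}). From the theory of
$G$-zips we use only the list of strata and their dimensions. In
particular, the existence of $s_w$ is proved along the way.

The closest precedent for Proposition \ref{prop-unram} is due to Ekedahl
and van der Geer \cite{EvdG,EvdG2}. For abelian varieties and K3 surfaces,
they found that the projection is \'etale on each ``final'' flag stratum,
while on other strata it drops dimension or is inseparable. Here we need
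the differential on the \emph{closure} of a stratum, which may be singular.
Passing from a Schubert variety to a Levi subgroup by a cocharacter is a
standard device; see for instance Billey and Braden \cite{BiBr}.

\subsection{Auxiliary results and applications}
We recover the smoothness criterion of \cite{KLR} for a union of two
adjacent strata (Corollary \ref{cor-elem}). We show that every extension of
$s_w$ is zip-theoretic (\S\ref{sec-shimura}). Finally, Corollary
\ref{cor-weyl} decides in the Weyl group whether $V$ admits a separating
canonical cover. This problem is raised in \cite[Remark 4.21]{KLR}, and
Koskivirta and La Porta \cite{KL} gave an algorithm for two adjacent
strata. We do not revisit the applications in \cite{KLR} to
one-dimensional strata and to groups of type $\mathsf B_n$.

\subsection{Outline}
In \S\ref{sec-example} we look at Siegel threefolds. In \S\ref{sec-review}
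we set up $G$-zips and prove the facts we need about their orbits. In
\S\ref{sec-sing} we prove the theorems.

\renewcommand{\thesubsection}{N.\arabic{subsection}}
\setcounter{subsection}{0}
\section*{Notation}

\subsection{Scheme theory}
We work over $k=\overline{\mathbb F}_p$. Elements of a variety are
$k$-points. Locally closed subsets carry the reduced structure, whereas
fibers of morphisms are scheme-theoretic. A morphism is unramified at a
point exactly when its fiber has zero tangent space there.

\subsection{Group theory}
Let $G$ be connected reductive, with Borel pair $(B,T)$. We write $W$ for
the Weyl group, $\Delta$ for the set of simple reflections, $\ell$ for the
length and $\le$ for the Bruhat order. For $u\in W$ we fix a representative
$\dot u\in G$. For $K\subseteq\Delta$, let $P_K=R_K\rtimes L_K$ be the
standard parabolic of type $K$, where $R_K$ is the unipotent radical and
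$T\subseteq L_K$. Put $\pfr_K=\Lie P_K$ and $N=R_\emptyset$. Let $\KW$ be
the set of shortest representatives of $W_K\backslash W$.

We use the Bruhat decomposition and the following standard facts.
\begin{enumerate}
\item[(F1)] One has $v\in\KW$ if and only if $sv>v$ for all $s\in K$. In
this case $\dot v^{-1}(B\cap L_K)\dot v\subseteq B$, and
$\ell(av)=\ell(a)+\ell(v)$ for $a\in W_K$. The projection $W\to\KW$
preserves $\le$ \cite[\S2.4 and Proposition 2.5.1]{BB}.
\item[(F2)] (Lang) If $F$ is an endomorphism of a connected linear
algebraic group with $dF=0$, then $x\mapsto xF(x)^{-1}$ is surjective.
Indeed, the orbit maps of $F$-twisted conjugation are \'etale, so all
orbits are open.
\item[(F3)] (Kostant--Rosenlicht) The orbits of a unipotent group on an
affine variety are closed \cite[Proposition 2.4.14]{Spr}.
\item[(F4)] Schubert varieties in $G/B$ are normal and Cohen--Macaulay
\cite[Theorem 3.2.2 and Corollary 3.4.4]{BK}. Hence so is each irreducible
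closed $B\times B$-stable subvariety of $G$.
\end{enumerate}

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{A simple example}\label{sec-example}
This section is only an illustration, and it borrows notation from the next
two. Take $G=\mathrm{GSp}_4$ with the Siegel parabolic. Then
$\Delta=\{s,t\}$, $I=\{s\}$, $\psi(s)=s$ and $\IW=\{1,t,ts,tst\}$. The
canonical parabolic is $P$ for the superspecial stratum $w=1$, and it is
$B$ for $w=t$ and $w=ts$. In the last two cases, the fiber of $\pi$ over a
superspecial point is
\[
 \{\,l\in L/(B\cap L) : l^{-1}\psi(l)\in\overline{BwB}\,\}
 \subseteq\mathbb P^1 .
\]

For $w=t$, the closure $\overline{BwB}$ has the cells $1$ and $t$, both
indexed by $\IW$. The fiber consists of $p+1$ reduced points. Thus $\pi$ is
unramified but not injective. Correspondingly, the curve $\overline S_t$
admits a separating canonical cover but is not $t$-bounded.

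For $w=ts$, the cell of $s\notin\IW$ appears. The fiber is now all of
$\mathbb P^1$, so $\pi$ ramifies. This cell maps to the superspecial locus,
and $\pi$ is an isomorphism over the complement $S_{ts}\cup S_t$.

\section{Review of \texorpdfstring{$G$}{G}-zips}\label{sec-review}

\subsection{Setup}

\subsubsection{Zip data and frames}
Fix a connected reductive group $G$ over $\mathbb F_p$, viewed over $k$,
with Frobenius $\varphi$. A \emph{zip datum} consists of parabolics $P,Q$
and Levi subgroups $L\subseteq P$, $M\subseteq Q$ with $\varphi(L)=M$. As in
\cite[\S2.1]{KLR}, we fix a \emph{frame}. This is a Borel pair $(B,T)$ over
$\mathbb F_p$ and an element $z\in W$ such that $B\subseteq P$,
$T\subseteq L$, ${}^zB\subseteq Q$ and $B\cap M={}^zB\cap M$.

Write $P=P_I$ and $\pfr=\pfr_I$, and define
\[
 \psi\colon G\to G,\qquad \psi(g)=\dot z^{-1}\varphi(g)\dot z .
\]
Then $d\psi=0$. The frame conditions say that $\dot z^{-1}Q\dot z=P_J$ for
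some $J\subseteq\Delta$, and that $\psi$ maps $(L,B\cap L,T)$ onto
$(L_J,B\cap L_J,T)$. So $\psi$ induces an isomorphism of Coxeter systems
$(W_I,I)\to(W_J,J)$. For $u\in W$, put
$F_u(g)=\dot u\psi(g)\dot u^{-1}$. Then $dF_u=0$, $F_u(T)=T$, and
\begin{equation}\label{eq-twist}
 g\,\dot u\,\psi(g)^{-1}=gF_u(g)^{-1}\,\dot u .
\end{equation}

\subsubsection{The stack of $G$-zips}
Let $G\times G$ act on $G$ by $(x,y)\cdot g=xgy^{-1}$. For $K\subseteq I$,
consider the smooth connected group
\[
 E_K=\{(lr,\psi(l)r') : l\in L_K,\ r\in R_K,\ r'\in R_{\psi(K)}\}
 \subseteq P_K\times P_{\psi(K)} .
\]
The \emph{zip group} is $E=E_I$, and the stack of $G$-zips is
$\Xcal=[E\backslash G]$. The first projection $E\to P$ defines the
\emph{Hodge torsor} $\Ical_P$ on $\Xcal$. This presentation differs from
that of \cite{KLR} by the translation $g\mapsto g\dot z$, which takes their
base points $\dot u\dot z^{-1}$ to $\dot u$.

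\subsubsection{Parametrization of strata}
Put $C_{K,u}=E_K\cdot\dot u$. Each $E_K$ is the zip group of an algebraic
zip datum with frame $(B,T,1)$, whose isogeny has zero differential. By
\cite[Theorems 1.3, 1.5 and Proposition 7.3]{PWZ},
\begin{equation}\label{eq-PWZ}
 G=\bigsqcup_{u\in\KW}C_{K,u},\qquad \dim C_{K,u}=\dim P_K+\ell(u).
\end{equation}
For $v\in\IW$ we write $G_v=C_{I,v}$. The \emph{zip strata} are the
substacks $\Xcal_v=[E\backslash G_v]$.

\subsection{Flag space}
The four lemmas below are known in substance \cite{PWZ,GK,Kos}. We give
direct proofs.

\subsubsection{Definition and strata}
For $K\subseteq I$, let $E'_K=\{(x,y)\in E: x\in P_K\}$. This is a smooth
subgroup of $E_K$, and $E/E'_K=P/P_K$. The map
$[e,g]\mapsto(e\cdot g,eE'_K)$ identifies $E\times^{E'_K}G$ with
$G\times P/P_K$. The \emph{flag space} and its strata are
\[
 \Fcal^{(P_K)}=[E\backslash(G\times P/P_K)],\qquad
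 \Fcal^{(P_K)}_u=[E\backslash(E\times^{E'_K}C_{K,u})]\quad(u\in\KW).
\]
The projection to $G$ induces $\pi\colon\Fcal^{(P_K)}\to\Xcal$. Following
\cite{GK}, we call $u\in\KW$, or the orbit $C_{K,u}$, \emph{minimal} if
$u\in\IW$.

\begin{lemma}\label{lem-orbit}
For $u\in\KW$ we have $C_{K,u}=E'_K\cdot BuB$. If $u$ is minimal, then
$C_{K,u}=E'_K\cdot\dot u$, and in particular $C_{K,u}\subseteq G_u$.
\end{lemma}

\begin{proof}
We first show that $A_K=\{(x,y)\in E_K:x\in B\}$ is transitive on $BuB$.
The subgroup $\{(x,y)\in E_K:x\in N\}$ lies in $N\times N$ and has
codimension $\dim P_K-\dim N$ in $E_K$. By \eqref{eq-PWZ}, its orbit
through $\dot u$ has dimension at least $\dim N+\ell(u)=\dim N\dot uN$. The
orbit is closed by (F3), so it equals $N\dot uN$. By \eqref{eq-twist} and
(F2), the translates of $N\dot uN$ by $(t,\psi(t))$, $t\in T$, cover $BuB$.
This proves transitivity.

It follows that $E'_K\cdot BuB\subseteq C_{K,u}$. The reverse inclusion
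holds because every element of $E_K$ is a product of some
$(l,\psi(l))\in E'_K$ and some $(r,r')\in B\times B$. If $u$ is minimal, the
first paragraph also applies with $I$ in place of $K$. Then
$BuB=A_I\cdot\dot u\subseteq E'_K\cdot\dot u$.
\end{proof}

\begin{lemma}\label{lem-cell}
Let $v\in\IW$ and $(x,y)\in E$. If $x\in BaB$ and $x\dot vy^{-1}\in BuB$,
with $a\in W_I$ and $u\in W$, then $av\psi(a)^{-1}\le u$.
\end{lemma}

\begin{proof}
We have $y\in B\psi(a)B$. Also $x\dot v\in BavB$, because
$\ell(av)=\ell(a)+\ell(v)$. So $BuB$ contains
$\dot a\dot v\,n\,\psi(\dot a)^{-1}$ for some $n\in N$. As $BuB$ is stable
under $T\times T$, we may replace $n$ by any $T$-conjugate. The closure of
the set of these conjugates contains $1$. Hence
$\dot a\dot v\psi(\dot a)^{-1}\in\overline{BuB}$.
\end{proof}

\subsubsection{Canonical parabolic}
For $v\in\IW$, let $I_v$ be the largest subset $D\subseteq I$ with
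$v\psi(D)v^{-1}=D$. The \emph{canonical parabolic} of $v$ is $P_v=P_{I_v}$.
In \cite{KLR} the condition on $D$ is imposed on simple roots rather than
reflections. The two versions agree: if $v\psi(s_\alpha)v^{-1}=s_\beta$ with
$s_\alpha,s_\beta\in I$, then $v^{-1}\beta$ is positive, so it is the simple
root of $\psi(s_\alpha)$.

\begin{lemma}\label{lem-stab}
Let $v\in\IW$ and $K\subseteq I$. The stabilizer of $\dot v$ in the
abstract group $E(k)$ lies in $E'_K$ if and only if $I_v\subseteq K$.
\end{lemma}

\begin{proof}
Let $(x,y)\in E$ fix $\dot v$, with $x\in BaB$. Lemma \ref{lem-cell} gives
$av\psi(a)^{-1}\le v$. The left side has length at least
$\ell(av)-\ell(a)=\ell(v)$, so $av=v\psi(a)$. Take a reduced expression
$a=s_1\cdots s_m$ and put $t_i=\psi(s_i)$. Since $\ell(av)=\ell(v)+m$, we
have
\[
 v<vt_1<\dots<vt_1\cdots t_m=av .
\]
Both ends lie in $W_Iv$, so all terms do, by (F1). Thus
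$s_i'=vt_iv^{-1}$ lies in $W_I$. It lies in $I$, because
$\ell(s_i')+\ell(v)=\ell(vt_i)\le\ell(v)+1$. Now $s_1'\cdots s_m'$ is a
second reduced expression for $a$, so it involves the same set $D$ of
letters as the first. This means that $v\psi(D)v^{-1}=D$. Hence
$D\subseteq I_v$ and $x\in P_v$, which proves sufficiency.

Conversely, $F_v$ permutes $I_v$, so it fixes the longest element of
$W_{I_v}$. By (F2) applied to $T$, this element has a representative $n$
with $F_v(n)=n$. Then $(n,\psi(n))\in E$ fixes $\dot v$, by
\eqref{eq-twist}. Finally, $n\in P_K$ forces $I_v\subseteq K$.
\end{proof}

\begin{lemma}\label{lem-bruhat}
If $w\in\IW$ and $K=I_w$, then
$C_{K,w}=P_K\dot wP_{\psi(K)}=P_K\dot wB$.
\end{lemma}

\begin{proof}
We have $F_w(L_K)=L_K$. By \eqref{eq-twist} and (F2), the elements
$l\dot w\psi(l)^{-1}$ with $l\in L_K$ fill out
$L_K\dot w=\dot wL_{\psi(K)}$. Multiply by $R_K$ on the left and by
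$R_{\psi(K)}$ on the right.
\end{proof}

\section{Singularities of strata}\label{sec-sing}

Fix $w\in\IW$. Put $K=I_w$, and abbreviate $E'=E'_K$ and $C_u=C_{K,u}$. Set
\[
 Z=\overline{C_w},\qquad \wt Z=E\times^{E'}Z\subseteq G\times P/P_K,\qquad
 \wt C_u=E\times^{E'}C_u ,
\]
so that $\overline\Fcal_w^{(P_w)}=[E\backslash\wt Z]$. By Lemma
\ref{lem-bruhat}, the irreducible variety $Z$ is stable under
$P_K\times P_{\psi(K)}$. The map $E\times Z\to\wt Z$ is smooth and
surjective, so $\wt Z$ is integral, normal and Cohen--Macaulay by (F4).

From now on, $\pi$ denotes the projection
\[
 \pi\colon\wt Z\to G,\qquad [e,g]\mapsto e\cdot g .
\]
It is proper. By Lemma \ref{lem-orbit} it maps the dense open subset
$\wt C_w$ onto $G_w$, so its image is $\overline{G_w}$.

\subsection{Canonical covers}
A \emph{$w$-open} is a nonempty open substack $\Ucal=[E\backslash U]$ of
$\overline\Xcal_w$. Fix one, and write
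\[
 U=\bigcup_{v\in\Gamma}G_v\quad(\Gamma\subseteq\IW),\qquad
 \wt U=\pi^{-1}(U)=E\times^{E'}(Z\cap U).
\]

\begin{definition}[{\cite[Definition 4.4]{KLR}}]
The $w$-open $\Ucal$ \emph{admits a separating canonical cover} if
$\Ucal^{(P_w)}=\bigcup_{v\in\Gamma}\Fcal_v^{(P_w)}$ is the open substack
$[E\backslash\wt U]$ of $\overline\Fcal_w^{(P_w)}$. Equivalently,
$Z\cap U=\bigcup_{v\in\Gamma}C_v$ as sets.
\end{definition}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop-unram}
Let $O\subseteq Z$ be open. Then $\pi$ is unramified at $[1,g]$ for all
$g\in O$ if and only if every orbit $C_u$ meeting $O$ is minimal.
\end{proposition}

\begin{proof}
\emph{The tangent space of a fiber.} Let $g\in Z$. The fiber $\pi^{-1}(g)$
is the subscheme of $E/E'$ defined by $e^{-1}\cdot g\in Z$. Since
$d\psi=0$, we have
\[
 \Lie E=\pfr\oplus\Lie R_J,\qquad \Lie E'=\pfr_K\oplus\Lie R_J .
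\]
The differential of $e\mapsto e^{-1}\cdot g$ at $1$ is
$(X,Y)\mapsto-Xg+gY$. The vector $gY$ is always tangent to $Z$, because
$gB\subseteq Z$. So the tangent space of the fiber at $[1,g]$ is
\[
 \mfr_g/\pfr_K,\qquad\text{where }\ \mfr_g=\{X\in\pfr: Xg\in T_gZ\}.
\]
For $(x,y)\in P_K\times P_{\psi(K)}$ we have
$\mfr_{xgy^{-1}}=\Ad(x)\mfr_g$. Consequently, for $g\in C_u\subseteq Z$,
the map $\pi$ is unramified at $[1,g]$ if and only if
$\mfr_{\dot u}=\pfr_K$.

\smallskip
\emph{Necessity.} Suppose that a non-minimal orbit $C_u$ meets $O$. Then
$\dot u\in Z$, and $su<u$ for some $s\in I$. Since $u\in\KW$, we have
$s\notin K$. Let $N_s^-$ be the root subgroup of $L_{\{s\}}$ that is not in
$B$. The inequality $su<u$ gives $N_s^-\dot u\subseteq\dot uB\subseteq Z$.
So $\Lie N_s^-$ lies in $\mfr_{\dot u}$ but not in $\pfr_K$, and $\pi$
ramifies along $C_u$.

\smallskip
\emph{Sufficiency.} Suppose that only minimal orbits meet $O$, and let
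$C_v$ be one of them. We first claim that, on $k$-points,
\begin{equation}\label{eq-claim}
 \{l\in L: l\dot v\in Z\}\subseteq P_K .
\end{equation}
The left side is closed, and by (F1) it is stable under $B\cap L$ on both
sides. So it is a union of closures of Bruhat cells of $L$. If
\eqref{eq-claim} fails, it therefore contains $\dot s$ for some
$s\in I\setminus K$. By (F1), $sv$ lies in $\KW$ but not in $\IW$. Thus
$C_{sv}$ is a non-minimal orbit inside $Z$. It contains $BsvB$ by Lemma
\ref{lem-orbit}, so its closure contains $\dot v$, and hence $C_v$. As $O$
is open, $C_{sv}$ meets $O$. This contradiction proves the claim.

We now pass from points to tangent vectors. Let $R^-$ be the unipotent
radical of the parabolic opposite to $P$ with respect to $L$. The set
$\Omega=R_IR^-L\dot v\cong R_I\times R^-\times L$ is an open neighborhood
of $\dot v$ in $G$. Let $\rho\colon\Omega\to L$ be the last projection.
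Choose a central cocharacter $\lambda$ of $L$ such that
$\lambda(t)r^-\lambda(t)^{-1}\to1$ as $t\to0$, for all $r^-\in R^-$.

Suppose that $rr^-l\dot v\in Z\cap\Omega$. Since $Z$ is stable under
$B\times T$, it contains
\[
 \lambda(t)r^{-1}\cdot rr^-l\dot v\cdot\dot v^{-1}\lambda(t)^{-1}\dot v
 =\lambda(t)r^-\lambda(t)^{-1}\,l\dot v .
\]
Letting $t\to0$ gives $l\dot v\in Z$, so $l\in P_K$ by \eqref{eq-claim}.
Because $Z\cap\Omega$ is \emph{reduced}, the restriction of $\rho$ to it
factors through the subscheme $L\cap P_K$. Hence
$d\rho(T_{\dot v}Z)\subseteq\pfr_K$.

On $P\dot v$, the map $\rho$ is the Levi projection of $P$. So for
$X\in\mfr_{\dot v}$ we obtain
$X\in d\rho(X\dot v)+\Lie R_I\subseteq\pfr_K$. Thus
$\mfr_{\dot v}=\pfr_K$.
\end{proof}

\begin{corollary}\label{cor-sep}
The $w$-open $\Ucal$ admits a separating canonical cover if and only if
$\pi\colon\wt U\to U$ is unramified.
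\end{corollary}

\begin{proof}
By equivariance and Proposition \ref{prop-unram}, $\pi$ is unramified on
$\wt U$ if and only if all orbits meeting $Z\cap U$ are minimal. This
certainly holds if $Z\cap U=\bigcup_{v\in\Gamma}C_v$.

Conversely, suppose that it holds. If $C_v$ meets $Z\cap U$, then
$C_v\subseteq G_v$ by Lemma \ref{lem-orbit}, so $v\in\Gamma$ and
$C_v\subseteq Z\cap U$. Every $v\in\Gamma$ arises in this way, because
$E\cdot(Z\cap U)=\pi(\wt U)=U$.
\end{proof}

\begin{remark}\label{rmk-cusp}
For a $w$-bounded $\Ucal$ with $\Ucal^{(P_w)}$ open in
$\overline\Fcal_w^{(P_w)}$, it is stated in \cite[Lemma 4.10]{KLR} that
$\Ucal^{(P_w)}\to\Ucal$ is unramified. The proof given there computes each
fiber inside a single reduced stratum. By itself, this does not determine
the scheme structure of the whole fiber: the normalization of a cusp is an
isomorphism on reduced strata, yet it ramifies. Proposition
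\ref{prop-unram}, applied to $O=\bigcup_{v\in\Gamma}C_v$, shows that the
statement is correct, even without boundedness.
\end{remark}

\subsection{\texorpdfstring{$w$}{w}-Bounded subsets}

\begin{definition}[{\cite[Definition 4.6]{KLR}}]
The $w$-open $\Ucal$ is \emph{$w$-bounded} if $I_v\subseteq K$, that is
$P_v\subseteq P_w$, for every $v\in\Gamma$.
\end{definition}

\begin{proposition}\label{prop-bounded}
For $v\in\IW$, the projection $\wt C_v\to G_v$ is injective if and only if
$I_v\subseteq K$. Hence, if $\Ucal$ admits a separating canonical cover,
then $\pi\colon\wt U\to U$ is injective if and only if $\Ucal$ is
$w$-bounded.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-orbit}, $\wt C_v$ is the $E$-orbit of $[1,\dot v]$. The
stabilizer of this point is the stabilizer of $\dot v$ in $E'$. Now apply
Lemma \ref{lem-stab}.
\end{proof}

\begin{corollary}\label{cor-iso}
The map $\pi\colon\wt U\to U$ is an isomorphism if and only if $\Ucal$
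admits a separating canonical cover and is $w$-bounded.
\end{corollary}

\begin{proof}
By Corollary \ref{cor-sep} and Proposition \ref{prop-bounded}, the two
conditions together say that this map is unramified and injective. A proper
morphism with these properties is a closed immersion. A surjective closed
immersion into the reduced scheme $U$ is an isomorphism.
\end{proof}

\subsection{Canonical torsors}\label{sec-torsor}
By Proposition \ref{prop-bounded}, $\wt C_w\to G_w$ is bijective. The
$E$-stable set $\wt Z\setminus\wt C_w$ therefore has dimension less than
$\dim G_w$, so its image misses the orbit $G_w$. This says that the
$w$-bounded $w$-open $\Xcal_w$ admits a separating canonical cover. By
Corollary \ref{cor-iso}, $\pi$ is an isomorphism over $G_w$, as was first
shown in \cite{Kos}. Its inverse defines the \emph{canonical section}
$s_w\colon\Xcal_w\to\Fcal_w^{(P_w)}$.

By construction, $\Fcal^{(P_w)}=\Ical_P/P_w$. Its sections over $\Ucal$
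thus correspond to $P_w$-subtorsors of $\Ical_P|_\Ucal$, and also to
$E$-equivariant sections $U\to G\times P/P_K$ of the first projection. The
subtorsor given by $s_w$ is the \emph{canonical torsor} $\Ical_w$.

\subsection{A characterization of normality}

\begin{theorem}[{\cite[Theorem 4.16]{KLR}}]\label{thm-main}
For a $w$-open $\Ucal$, the following conditions are equivalent.
\begin{enumerate}
\item $s_w$ extends to a section of $\Fcal^{(P_w)}\to\Xcal$ over $\Ucal$.
\item $\Ical_w$ extends to a $P_w$-subtorsor of $\Ical_P|_\Ucal$.
\item $\Ucal$ is $w$-bounded, and it admits a separating canonical cover.
\item $\Ucal$ is normal, and it admits a separating canonical cover.
\item $\Ucal$ admits a separating canonical cover, and the projection
$\Ucal^{(P_w)}\to\Ucal$ is an isomorphism.
\end{enumerate}
When they hold, both extensions are unique and $\Ucal$ is Cohen--Macaulay.
\end{theorem}

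\begin{proof}
We compare each condition with
\begin{enumerate}
\item[(0)] $\pi\colon\wt U\to U$ is an isomorphism.
\end{enumerate}
We have $(1)\Leftrightarrow(2)$ by \S\ref{sec-torsor}, and
$(0)\Leftrightarrow(3)$ by Corollary \ref{cor-iso}. The latter equivalence
gives $(0)\Leftrightarrow(5)$.

Assume (0). Then $\pi^{-1}$ is an equivariant extension of $s_w$, and
$U\cong\wt U$ is normal and Cohen--Macaulay. Together with (3), this gives
(1) and (4).

Assume (1), and let $\tilde s\colon U\to G\times P/P_K$ be an extension.
Since $G_w$ is dense in the reduced scheme $U$, the map $\tilde s$ factors
through $\wt U$. It is a section of the separated morphism $\wt U\to U$,
hence a closed immersion. Its image contains the dense subset $\wt C_w$ of
the reduced scheme $\wt U$, so it is an isomorphism. This proves (0). It
also shows that $\tilde s=\pi^{-1}$, which gives uniqueness.

Assume (4). By Corollary \ref{cor-sep}, the proper map $\wt U\to U$ is
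unramified, hence finite. It is birational by \S\ref{sec-torsor}, its source
is integral, and its target is normal. So (0) holds.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.18]{KLR}}]\label{cor-elem}
Suppose that $\Gamma=\{w,w'\}$ with $\ell(w')=\ell(w)-1$. Then $\Ucal$ is
smooth if and only if it is normal, if and only if the conditions of
Theorem \ref{thm-main} hold.
\end{corollary}

\begin{proof}
Smoothness and condition (4) each imply normality. Suppose that $U$ is
normal. Its singular locus, and the indeterminacy locus of the rational map
$U\dashrightarrow P/P_K$ given by $s_w$, are $E$-stable of codimension at
least two. So both are empty. Thus $U$ is smooth and $s_w$ extends; the
extension is equivariant by density.
\end{proof}

\subsection{Application to Shimura varieties}\label{sec-shimura}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
We use only that $\zeta\colon S\to\Xcal$ is smooth and surjective. The
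strata of $S$, its flag spaces and their strata, and the objects $s_w$ and
$\Ical_w$ on $S_w$ are defined by pullback along $\zeta$. Smooth pullback
commutes with closures and preserves reducedness. Since $\zeta$ is open, we
get $V=\zeta^{-1}(\Ucal)$ for a $w$-open $\Ucal$ with the same index set
$\Gamma$.

Boundedness depends only on $\Gamma$. The separating condition is an
equality of sets, so by surjectivity it holds for $V$ exactly when it holds
for $\Ucal$. Normality and the Cohen--Macaulay property are local in the
smooth topology. The geometric fibers of $\pi$ over $V$ are those over
$\Ucal$. The theorems now follow from Theorem \ref{thm-main}, Corollary
\ref{cor-sep} and Proposition \ref{prop-bounded}.
\end{proof}

The proof of $(1)\Rightarrow(0)$ did not use equivariance, and it applies
directly over $V$. So any extension of $s_w$ to $V$ is inverse to
$\pi^{-1}(V)\to V$. Condition (0) then holds by flat descent. Hence the
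extension is automatically zip-theoretic.

\subsection{A criterion in the Weyl group}
The relation in the next statement is the one that describes closures of
strata in \cite{He} and \cite[Theorem 1.4]{PWZ}, here applied to non-minimal
elements.

\begin{corollary}\label{cor-weyl}
The $w$-open $\Ucal$ admits a separating canonical cover if and only if
there are no $v\in\Gamma$, $a\in W_I$ and $u\in{}^{I_w}W\setminus\IW$ with
\[
 av\psi(a)^{-1}\le u\le w .
\]
\end{corollary}

\begin{proof}
By the proof of Corollary \ref{cor-sep}, the separating condition fails
exactly when some non-minimal $C_u\subseteq Z$ meets $U$. We have
$Z=\overline{P_K\dot wB}$ by Lemma \ref{lem-bruhat}. So, for $u\in\KW$, the
inclusion $C_u\subseteq Z$ is equivalent to $u\le w$, by (F1).

For such $u$, Lemma \ref{lem-orbit} shows that $C_u$ meets $U$ if and only
if $BuB$ does. Since $Z\cap U$ is open in $Z$, this happens if and only if
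$\overline{BuB}$ meets $G_v$ for some $v\in\Gamma$. In that case, Lemma
\ref{lem-cell} gives $a\in W_I$ with $av\psi(a)^{-1}\le u$. Conversely, for
such an $a$, the point $\dot a\dot v\psi(\dot a)^{-1}$ lies in
$G_v\cap\overline{BuB}$.
\end{proof}

The conditions of Theorem \ref{thm-main} can therefore be decided, for
every $w$-open, by a finite computation in $W$.

\end{document}
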